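\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{Entropic uncertainty and measurement reversibility beyond the maximal overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berta, Wehner, and Wilde bounded the uncertainty of two measurements, given quantum side information, by an incompatibility term plus a reversibility term. The first term depends only on the largest overlap of the measurements, and it can remain bounded while the true uncertainty diverges. Here we replace it with a variational constant obtained by deforming the overlap matrix analytically. We keep a reversibility term with coefficient one, in its measured relative entropy and Keyl divergence forms. The new constant is never below those of Maassen--Uffink and Coles--Piani. For bases related by a $d\times d$ unitary $U$ with random eigenvectors and arbitrary spectrum, it equals $(1-|\Tr U|/d)\log d+O(1)$ and is within eight bits of optimal with high probability. For Haar-random bases it is at least $\log d-5$, which extends the uncertainty relation of Adamczak \textit{et al}. to quantum side information.
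\end{abstract}
\maketitle

\section{Introduction}

Entropic uncertainty relations limit how well the outcomes of two incompatible measurements can be predicted, even by observers who hold quantum memories \cite{MU,BCCRR}. Their strength depends on the number used to express incompatibility. This paper improves that number in the relation of Berta, Wehner, and Wilde \cite{BWW}, which also accounts for the irreversibility of a measurement. All systems are finite dimensional, $\log$ has base two, $h$ is the binary entropy, and $\|\cdot\|$ is the operator norm.

\textbf{Uncertainty and reversibility.} Let Alice, Bob, and Eve share a state $\rho_{ABE}$. Let $\mathbb X=\{P^x\}$ and $\mathbb Z=\{Q^z\}$ be projective measurements on $A$ with nonzero projectors. Write $\mathcal M_{A\to X}$ for the $\mathbb X$ measurement channel, and put
\begin{equation}
\sigma_{XB}\equiv\mathcal M(\rho_{AB})=\sum_x|x\rangle\langle x|\otimes\sigma^x_B,\qquad
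\bar\rho_{AB}\equiv\sum_zQ^z\rho_{AB}Q^z .
\end{equation}
With conditional entropies evaluated after the respective measurements, the main result of \cite{BWW} is
\begin{equation}
H(X|B)+H(Z|E)\geq-\log c-\log F\big(\rho_{AB},\mathcal R(\sigma_{XB})\big),\qquad
c\equiv\max_{x,z}\|Q^zP^x\|^2. \label{old}
\end{equation}
Here $F(\rho,\tau)\equiv\|\sqrt\rho\sqrt\tau\|_1^2$, and $\mathcal R$ is the rotated Petz channel of \cite{Junge}, which depends on the state only through $\bar\rho_{AB}$. If $\mathbb Z$ has rank one, there is a bipartite version with $H(Z|B)-H(A|B)$ in place of $H(Z|E)$.

\textbf{Improvements of the reversibility term.} The recovery theorem behind \eqref{old} has since been strengthened. Sutter, Berta, and Tomamichel \cite{SBT} replaced $-\log F$ by the measured relative entropy, which equals \cite{BFT}
\begin{equation}
D_M(\rho\|\tau)=\sup_{\Omega>0}\big\{\Tr\rho\log\Omega-\log\Tr\tau\Omega\big\}. \label{DM}
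\end{equation}
Yang \cite{Yang} found an exact expression for the remaining gap. For the conditional mutual information, Rubboli, Arqand, and Wilde \cite{RAW} obtained a remainder in terms of Keyl's divergence
\begin{equation}
D^\star(\rho\|\tau)\equiv\Tr\rho\log\rho-\sum_{k=1}^{\operatorname{rank}\rho}(\lambda_k-\lambda_{k+1})\log\det(\Pi_k\tau\Pi_k). \label{Keyl}
\end{equation}
Here $\lambda_1\geq\lambda_2\geq\cdots$ are the eigenvalues of $\rho$, padded with zeros, $\Pi_k$ projects onto the first $k$ eigenvectors, and the determinant is taken on the range of $\Pi_k$. Both divergences are at least $-\log F$, and neither remainder dominates the other \cite{RAW}. These results leave the constant $-\log c$ unchanged.

\textbf{Improvements of the incompatibility term.} Put $c_x\equiv\max_z\|Q^zP^x\|^2$ and $c'_z\equiv\max_x\|Q^zP^x\|^2$. For two bases, Coles and Piani \cite{CP} proved the relation with quantum side information with the constant
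\begin{equation}
q_{\rm CP}\equiv\max_{0\leq u\leq1}\lambda_{\min}\Big(-(1-u)\sum_xP^x\log c_x-u\sum_zQ^z\log c'_z\Big);
\end{equation}
see also \cite{Xiao}. This constant is small whenever every row and column of the overlap matrix contains one large entry.

Without side information, there are bounds that use the whole overlap matrix \cite{RPZ,RM}. In particular, Adamczak \textit{et al}.~\cite{ALPZ} used majorization to show that two Haar-random bases satisfy $H(X)+H(Z)\geq\log d-O(1)$, although $-\log c$ is only $\log d-\log\log d+O(1)$. See \cite{Haar} for recent work on that problem. Whether such bounds survive quantum side information has been noted as an open question \cite{Xiao}. We answer it for random bases, by a different method that applies to arbitrary projective measurements.

\section{Main result}

\textbf{The uncertainty relation.} Call a function $T(w)$, with values in the operators on $A$, a \textit{deformation} if it is holomorphic near the strip $0\leq\re w\leq1$, bounded on that strip, and satisfies
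\begin{equation}
T(0)=I,\qquad\|T(it)\|\leq1\quad\text{for all real }t.
\end{equation}
Define
\begin{equation}
c_x(T)\equiv\sup_t\max_z\|Q^zT(1+it)P^x\|^2,\qquad
\Gamma_T\equiv(\log e)\big(T'(0)+T'(0)^\dagger\big)-\sum_xP^x\log c_x(T).
\end{equation}
Each $c_x(T)$ is positive by the identity theorem. A deformation can shrink the large overlaps, and the derivative term records the cost of doing so.

We prove that every deformation and every state satisfy
\begin{equation}
H(X|B)+H(Z|E)\geq\Tr\rho_A\Gamma_T+\max\Big\{D_M\big(\rho_{AB}\big\|\mathcal R_T(\sigma_{XB})\big),\ \int dt\,p(t)\,D^\star\big(\rho_{AB}\big\|\mathcal R_{T,t}(\sigma_{XB})\big)\Big\}, \label{main}
\end{equation}
where $p(t)\equiv\frac\pi2(\cosh\pi t+1)^{-1}$ and $\mathcal R_T\equiv\int dt\,p(t)\,\mathcal R_{T,t}$.

The channels $\mathcal R_{T,t}$ are explicit. Choose operators $K^x$ on $A$ such that
\begin{equation}
\sum_zQ^z\,T(1+it)P^xT(1+it)^\dagger\,Q^z\leq K^x\leq c_x(T)I\qquad\text{for all }t. \label{K}
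\end{equation}
The choice $K^x=c_x(T)I$ is always allowed. Put $\theta^x_B\equiv\Tr_AK^x\bar\rho_{AB}$ and $\hat\theta\equiv\sum_xP^x\otimes\theta^x_B$. With powers taken on supports, let
\begin{equation}
\mathcal R^0_{T,t}(\xi_{XB})\equiv L_t\Big(\sum_xP^x\otimes\langle x|\xi_{XB}|x\rangle\Big)L_t^\dagger,\qquad
L_t\equiv\bar\rho_{AB}^{\frac{1+it}2}\,T(1+it)\,\hat\theta^{-\frac{1+it}2}. \label{rec}
\end{equation}
This map does not increase the trace. We complete it to a channel $\mathcal R_{T,t}$ by preparing $\bar\rho_{AB}$ with the missing probability.

For $T=I$ and $K^x=\sum_zQ^zP^xQ^z$, the channel $\mathcal R_T$ is that of \cite{BWW}, so \eqref{main} implies \eqref{old}. Optimizing over deformations gives
\begin{equation}
H(X|B)+H(Z|E)\geq q_*+D_M\big(\rho_{AB}\big\|\mathcal R_*(\sigma_{XB})\big),\qquad
q_*\equiv\sup_T\lambda_{\min}(\Gamma_T)\geq q_{\rm CP}\geq-\log c, \label{main2}
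\end{equation}
for a channel $\mathcal R_*$ that depends on the state only through $\bar\rho_{AB}$. For rank-one $\mathbb Z$, both \eqref{main} and \eqref{main2} also hold with $H(Z|B)-H(A|B)$ in place of $H(Z|E)$. Appendix~\ref{appA} contains the proofs.

\textbf{A smoothed overlap.} Introduce the norm $\mu(W)\equiv\max_{x,z}\|Q^zWP^x\|$, and let
\begin{equation}
c^{(s)}\equiv\min\big\{\mu(W)^2:\|I-W\|\leq s\big\}.
\end{equation}
This number can be computed by semidefinite programming, and $c^{(0)}=c$. For all $0\leq s<1$,
\begin{equation}
q_*\geq-(1-s)\log c^{(s)}-2h(s)-2s. \label{smooth}
\end{equation}
Thus a part of the overlap matrix with operator norm $s$ can be discarded, however large its entries, at the cost of a factor $1-s$ and at most $2\log3$ bits. Section~\ref{examples} shows that the factor $1-s$ is optimal.

Several scales can be treated at once. Suppose that $I=S+W_0+W_1+\cdots+W_k$ with $\|S\|\leq s<1$. For any $r_1,\dots,r_k\in(0,1)$ and any $\gamma\geq\mu(W_0)+3\sum_{j=1}^kr_j\mu(W_j)$,
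\begin{equation}
q_*\geq-2(1-s)\log\gamma-2h(s)-2s\log\Big(1+\frac{s\gamma}{1-s}\Big)-4\sum_{j=1}^k\|W_j\|\log\frac1{r_j}. \label{multi}
\end{equation}
Appendix~\ref{appB} constructs the deformation that gives \eqref{smooth} and \eqref{multi}.

\textbf{Optimality for random bases.} Let $q_{\rm opt}$ be the infimum of $H(X|B)+H(Z|E)$ over all states and all memories. Take $\mathbb X$ to be the standard basis of $\mathbb C^d$ and $\mathbb Z$ to be the basis $\{U^\dagger|z\rangle\}$. Let $U=Y\Lambda Y^\dagger$, where $\Lambda$ is any fixed unitary and $Y$ is Haar distributed, and put $\eta\equiv1-|\Tr\Lambda|/d$. With probability tending to one as $d\to\infty$, uniformly in $\Lambda$,
\begin{equation}
\eta\log d-6\ \leq\ q_*\ \leq\ q_{\rm opt}\ \leq\ \eta\log d+2. \label{random}
\end{equation}
For comparison, concentration of measure makes all diagonal entries of $U$ have modulus $1-\eta+o(1)$. For fixed $0<\eta<1$, the constants $-\log c$ and $q_{\rm CP}$ are therefore at most $-2\log(1-\eta)+o(1)$, which does not grow with $d$.

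If $U$ itself is Haar distributed, then with probability tending to one, all states satisfy
\begin{equation}
H(X|B)+H(Z|E)\geq\log d-5+D_M\big(\rho_{AB}\big\|\mathcal R_*(\sigma_{XB})\big). \label{haar}
\end{equation}
Appendix~\ref{appC} proves \eqref{random} and \eqref{haar}.

\section{Interpretation}

In the game of \cite{BWW}, a fourth party, Charlie, receives $X$ and $B$ and tries to rebuild $\rho_{AB}$. Equation \eqref{rec} gives him a strategy. For two bases and $K^x=c_x(T)I$, he coherently performs a rotated pretty good measurement on $B$ to guess $z$. He then filters his guess with amplitudes given by the deformed overlaps between $x$ and $z$.

Small uncertainty certifies that recovery is possible. For the bases in \eqref{random}, every state within $\varepsilon$ of minimum uncertainty is recovered with fidelity at least $2^{-8-\varepsilon}$. The fidelity certified by \eqref{old} decays as $d^{-\eta}$ for fixed $0<\eta<1$, and as $1/\log d$ for Haar-random bases. Moreover, the upper bound in \eqref{random} comes from a state without side information. Quantum memories therefore lower the minimum uncertainty of these bases by at most eight bits.

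The channel of \cite{BWW} has the additional property
\begin{equation}
\mathcal R(\mathcal M(\bar\rho_{AB}))=\bar\rho_{AB}, \label{calib}
\end{equation}
which the deformed channels generally lack. The third example below shows that this loss is unavoidable: no relation with a near-optimal constant can retain \eqref{calib} for all measurements.

\section{Examples}\label{examples}

\subsection{Minimum uncertainty states}

For two bases, take a pair of basis vectors with overlap $\sqrt c$ and align their phases. Their normalized sum yields each of the two outcomes with probability $(1+\sqrt c)/2$. Fano's inequality gives
\begin{equation}
q_{\rm opt}\leq2h\Big(\frac{1-\sqrt c}2\Big)+(1-\sqrt c)\log(d-1). \label{fano}
\end{equation}

\subsubsection{Two qubits}

The Hermitian unitary $\Xi\equiv(\sigma_X\otimes I+\sigma_Z\otimes\sigma_X+\sigma_Y\otimes\sigma_X)/\sqrt3$ has zero diagonal, and its other entries have modulus $1/\sqrt3$. For $U=(4I+3i\Xi)/5$ we have $q_{\rm CP}=-\log c=\log(25/16)<0.65$. Define $T$ by
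\begin{equation}
UT(w)=(3\zeta I+i\Xi)(3I-i\zeta\Xi)^{-1}=\frac{8\zeta I+3i(1+\zeta^2)\Xi}{9+\zeta^2},\qquad\zeta=4^{-w}.
\end{equation}
Then $T(0)=I$, the operator $T(it)$ is unitary, and $T'(0)=-\frac45(\ln4)I$. When $|\zeta|=1/4$, all entries of $UT(w)$ have modulus at most $32/143$. Together with \eqref{fano}, this gives
\begin{equation}
1.11<2\log\frac{143}{32}-\frac{16}5\leq q_*\leq q_{\rm opt}<1.26 .
\end{equation}

\subsubsection{Partial Hadamard transforms}

Let $\mathsf H$ be the Hadamard gate, $d=4^n$, and $U=sI+i\sqrt{1-s^2}\,\mathsf H^{\otimes2n}$ with $0<s<1$. Here $q_{\rm CP}\leq-2\log s$, while $c^{(s)}\leq1/d$. By \eqref{smooth} and \eqref{fano},
\begin{equation}
(1-s)\log d-2\log3\leq q_*\leq q_{\rm opt}\leq(1-s)\log d+2.
\end{equation}
Hence the factor $1-s$ in \eqref{smooth} cannot be increased. In this example $W$ is a multiple of a unitary, so the leading order without the reversibility term also follows from continuity of conditional entropy \cite{Winter}. Inequality \eqref{smooth} places no such condition on $W$.

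\subsubsection{The recovery channel must change}

Keep this $U$, take $B$ and $E$ trivial, and let $|\psi\rangle=\big((|00\rangle+|11\rangle)/\sqrt2\big)^{\otimes n}$. This vector is an eigenvector of $U$, so both outcomes are uniform on the same $\sqrt d$ strings and $H(X)+H(Z)=\log d$. Since $|U_{xx}|\geq s$, we have $\mathcal M(\bar\rho)\geq s^2\sigma_X$. Any channel obeying \eqref{calib} therefore satisfies
\begin{equation}
\langle\psi|\mathcal R(\sigma_X)|\psi\rangle\leq s^{-2}\langle\psi|\bar\rho|\psi\rangle=s^{-2}d^{-1/2}.
\end{equation}
With such a channel, no constant above $\frac12\log d-2\log s$ can replace $-\log c$ in \eqref{old}. For $s<1/2$, this falls short of $q_*$ by an amount of order $\log d$.

\subsection{Maximum uncertainty states}

Consider the states $|\psi\rangle=d^{-1/2}\sum_ze^{i\phi_z}U^\dagger|z\rangle$. All of them have $\bar\rho=I/d$, so they share one recovery channel. For independent uniform phases, $\Ex\,|\psi\rangle\langle\psi|^{\otimes2}\leq(I+\mathrm{SWAP})/d^2$. Consequently,
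\begin{equation}
\Ex\,\langle\psi|\mathcal R_*(\sigma_X)|\psi\rangle\leq\frac1{d^2}\sum_x\big(1+\langle x|\mathcal R_*(|x\rangle\langle x|)|x\rangle\big)\leq\frac2d .
\end{equation}
For some choice of phases, the right side of \eqref{haar} is thus at least $2\log d-6$, while the left side is at most $2\log d$. The relation is tight up to a constant at both extremes of uncertainty, and the coefficient of its reversibility term cannot be increased.

\section{Conclusion}

Deforming the overlap matrix strengthens the uncertainty relation with measurement reversibility by as much as order $\log d$. For random bases whose overlap matrix has any prescribed spectrum, it determines the optimal constant with quantum side information up to a few bits. We have not determined the exact additive constant, and we do not claim that $q_*=q_{\rm opt}$ in general. Whether the majorization bound of \cite{RPZ} holds with quantum side information for every pair of bases is also left open.

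\appendix

\section{Proof of \eqref{main} and \eqref{main2}}\label{appA}

We use the reduction to relative entropy from \cite{CCYZ,BWW} and the interpolation approach to recoverability from \cite{Wilde,Junge,SBT}. For $T=I$, the scalar function used below for $D_M$ appears in \cite{Yang}. Interpolation of analytic families is due to Stein \cite{Stein}, and outcome-dependent weights were used in a memoryless uncertainty relation in \cite{AN}. The new ingredients are the general deformation $T$ and its construction in Appendix~\ref{appB}.

\textbf{Interpolation.} Let $g$ be a scalar function, holomorphic near the strip and bounded on it, with $g(0)=1$ and $|g(it)|\leq1$. Hirschman's theorem \cite{Hirschman} gives, for $0<u<1$,
\begin{equation}
\frac1u\log|g(u)|\leq\int dt\,p_u(t)\log|g(1+it)|,\qquad p_u(t)\equiv\frac{\sin\pi u}{2u(\cosh\pi t+\cos\pi u)}.
\end{equation}
The probability densities $p_u$ converge pointwise, and hence in $L^1$, to $p$. Replace $|g|$ on the right by $|g|+\epsilon$, let $u\downarrow0$, and then let $\epsilon\downarrow0$. The result is
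\begin{equation}
2(\log e)\re g'(0)\leq\int dt\,p(t)\log|g(1+it)|^2. \label{hirsch}
\end{equation}

\textbf{The channel.} Abbreviate $\rho=\rho_{AB}$ and $\bar\rho=\bar\rho_{AB}$. Since $\bar\rho$ commutes with every $Q^z$, condition \eqref{K} implies that, for all $\xi_B\geq0$,
\begin{equation}
\Tr\bar\rho\,\big(T(1+it)P^xT(1+it)^\dagger\otimes\xi_B\big)\leq\Tr\theta^x_B\xi_B. \label{tni}
\end{equation}
Substituting $\xi_B=(\theta^x_B)^{-(1+it)/2}\langle x|\xi_{XB}|x\rangle(\theta^x_B)^{-(1-it)/2}$ and summing over $x$ shows that \eqref{rec} does not increase the trace.

Suppose that $\theta^x_B|v\rangle=0$. By \eqref{tni}, the function $\bar\rho^{1/2}(T(w)P^x\otimes|v\rangle)$ vanishes on the line $\re w=1$, and therefore also at $w=0$. The support of $\bar\rho$ contains that of $\rho$, so $\sigma^x_B|v\rangle=0$. With $\hat\sigma\equiv\sum_xP^x\otimes\sigma^x_B$, we conclude that
$\operatorname{supp}\rho\subseteq\operatorname{supp}\hat\sigma\subseteq\operatorname{supp}\hat\theta$.
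The first inclusion holds because $\rho$ gives zero weight to the kernel of $\hat\sigma$.

\textbf{The remainders.} Put $\tau_t\equiv\mathcal R_{T,t}(\sigma_{XB})$ and
\begin{equation}
M(w)\equiv\bar\rho^{\,w/2}\,T(w)\,\hat\theta^{-w/2}\hat\sigma^{w/2}.
\end{equation}
At $w=0$, each factor acts as the identity on the support of $\rho$. Furthermore,
\begin{equation}
\|M(it)\|\leq1,\qquad M(1+it)M(1+it)^\dagger=L_t\hat\sigma L_t^\dagger\leq\tau_t .
\end{equation}
Let $D(\rho\|\tau)\equiv\Tr\rho(\log\rho-\log\tau)$ and $\theta_{XB}\equiv\sum_x|x\rangle\langle x|\otimes\theta^x_B$. The product rule gives
\begin{align}
\Delta&\equiv\Tr\rho\log\rho-2(\log e)\re\Tr\rho M'(0)\nonumber\\
&=D(\rho\|\bar\rho)-D(\sigma_{XB}\|\theta_{XB})-2(\log e)\re\Tr\rho_AT'(0). \label{Delta}
\end{align}
We show that $\Delta$ dominates both remainders in \eqref{main}.

First fix $\Omega>0$ and take $g(w)=\Tr\rho^{1-w/2}\Omega^{w/2}M(w)$. Then $g(0)=1$ and $|g(it)|\leq1$. The Cauchy--Schwarz inequality gives $|g(1+it)|^2\leq\Tr\Omega\tau_t$. By \eqref{hirsch} and concavity of the logarithm,
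\begin{equation}
\Tr\rho\log\Omega-\Delta\leq\log\Tr\Omega\,\mathcal R_T(\sigma_{XB}).
\end{equation}
Formula \eqref{DM} now yields $\Delta\geq D_M(\rho\|\mathcal R_T(\sigma_{XB}))$.

Next take $g(w)=\det(\Pi_kM(w)\Pi_k)$ for $k\leq\operatorname{rank}\rho$. Again $g(0)=1$ and $|g(it)|\leq1$. Monotonicity of the determinant on positive operators gives $|g(1+it)|^2\leq\det(\Pi_k\tau_t\Pi_k)$. Hence
\begin{equation}
2(\log e)\re\Tr\Pi_kM'(0)\leq\int dt\,p(t)\log\det(\Pi_k\tau_t\Pi_k).
\end{equation}
Multiply by $\lambda_k-\lambda_{k+1}$ and sum over $k$. Since $\rho=\sum_k(\lambda_k-\lambda_{k+1})\Pi_k$, formula \eqref{Keyl} gives $\Delta\geq\int dt\,p(t)D^\star(\rho\|\tau_t)$.

\textbf{The entropies.} From $\theta^x_B\leq c_x(T)\rho_B$ and operator monotonicity of the logarithm,
\begin{equation}
D(\sigma_{XB}\|\theta_{XB})\geq-H(X|B)-\sum_x\Tr(\rho_AP^x)\log c_x(T).
\end{equation}
Also, $D(\rho\|\bar\rho)=H(\bar\rho)-H(\rho)$. If $\rho_{ABE}$ is a pure state $|\psi\rangle$, each vector $Q^z|\psi\rangle$ has the same nonzero reduced spectrum on $AB$ as on $E$. The difference is then $H(ZE)-H(E)=H(Z|E)$. For mixed states, purification and strong subadditivity give $D(\rho\|\bar\rho)\leq H(Z|E)$. For rank-one $\mathbb Z$ we have directly $D(\rho\|\bar\rho)=H(Z|B)-H(A|B)$. Inserting these facts into \eqref{Delta} proves \eqref{main} and its bipartite version.

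For \eqref{main2}, fix deformations $T_n$ with $\lambda_{\min}(\Gamma_{T_n})\to q_*$. Given $\bar\rho$, let $\mathcal R_*$ be a subsequential limit of the channels $\mathcal R_{T_n}$. The inequality passes to the limit because $D_M$ is lower semicontinuous, by \eqref{DM}. Finally, for $0\leq u\leq1$, the deformation $T(w)=\sum_z(c'_z)^{-uw/2}Q^z$ satisfies $c_x(T)\leq c_x^{1-u}$ and $2(\log e)T'(0)=-u\sum_zQ^z\log c'_z$. This proves $q_*\geq q_{\rm CP}$.

\section{Proof of \eqref{smooth} and \eqref{multi}}\label{appB}

By continuity in $s$, we may assume $\|S\|<s<1$. We first solve a boundary interpolation problem of Julia--Carath\'eodory type. Define
\begin{equation}
C\equiv\frac{sI+S}{1+s},\qquad m(\zeta)\equiv I-s(1-\zeta)\,C\,\big[\zeta C+s(1-\zeta)I\big]^{-1}.
\end{equation}
For an operator $N$, write $\re N=(N+N^\dagger)/2$. The invertible operator $N_0=sI+S$ satisfies $2s\re N_0-N_0^\dagger N_0=s^2I-S^\dagger S\geq0$. Conjugating by $N_0^{-1}$ gives $\re C^{-1}\geq\frac{1+s}{2s}I$.

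For $|\zeta|\leq1$ and $\zeta\neq1$ we have $\re\frac\zeta{1-\zeta}\geq-\frac12$. Therefore
\begin{equation}
N\equiv C^{-1}+\frac{\zeta}{s(1-\zeta)}I\qquad\text{satisfies}\qquad\re N\geq\tfrac12I.
\end{equation}
Thus $N$ is invertible and $(N-I)^\dagger(N-I)\leq N^\dagger N$. It follows that $m(\zeta)=I-N^{-1}$ is well defined and is a contraction. At $\zeta=1$ the bracket defining $m$ equals $C$, so $m$ is holomorphic near the closed unit disc. We have
\begin{equation}
m(0)=\frac{I-S}{1+s},\qquad m(1)=I,\qquad m'(1)=sI,\qquad\|m(\zeta)-m(0)\|\leq\frac{|\zeta|}{1-|\zeta|}. \label{m}
\end{equation}
The last bound holds for $|\zeta|<1$ because the Taylor coefficients of $m$ have norm at most one.

Put $\kappa\equiv\gamma/(1-s)$, which is positive since $S\neq I$, and put $r\equiv s\kappa/(1+s\kappa)$. Define
\begin{equation}
T(w)\equiv\exp\Big(-2\sum_{j=1}^k\|W_j\|(1-r_j^w)\Big)\Big[m(r^w)-\frac1{1+s}\sum_{j=1}^k(1-r_j^w)^2W_j\Big].
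\end{equation}
For imaginary $w$, let $y=\sum_{j\geq1}\|W_j\|\,|1-r_j^w|^2$. The bracket has norm at most $1+y$. The exponential has modulus $e^{-y}$, because $|1-\zeta|^2=2\re(1-\zeta)$ on the unit circle. Hence $\|T(it)\|\leq1$, and $T$ is a deformation with
\begin{equation}
T'(0)=\Big(s\ln r+2\sum_{j=1}^k\|W_j\|\ln r_j\Big)I.
\end{equation}

On the line $\re w=1$, the exponential has modulus at most one, and the bracket equals
\begin{equation}
m(r^w)-m(0)+\frac1{1+s}\Big[W_0+\sum_{j=1}^k(2r_j^w-r_j^{2w})W_j\Big].
\end{equation}
Since $\mu$ is bounded by the operator norm, \eqref{m} gives $\mu(T(1+it))\leq r/(1-r)+\gamma=\kappa$. Thus
\begin{equation}
q_*\geq-2\log\kappa+2s\log r+4\sum_{j=1}^k\|W_j\|\log r_j,
\end{equation}
which is \eqref{multi}. For \eqref{smooth}, take $k=0$, let $W_0$ attain $c^{(s)}$, and set $\gamma=\mu(W_0)$. The choice $W=(1-s)I$ shows that $\gamma\leq1-s$, so the third term in \eqref{multi} is at least $-2s$.

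\section{Proof of \eqref{random} and \eqref{haar}}\label{appC}

Put $a\equiv\Tr\Lambda/d$ and $V\equiv U-aI$, so that $\|V\|\leq2$. Some diagonal entry of $U$ has modulus at least $|a|$, so \eqref{fano} gives the upper bound in \eqref{random}.

For the lower bound we separate the large entries of $V$. For $\tau\geq1$, let $\varphi_\tau(v)\equiv v\,\big(1-\tau/(\sqrt d\,|v|)\big)_+$, with $\varphi_\tau(0)=0$. This is $v$ minus its nearest point in a disc, and hence is $1$-Lipschitz. Let $V^\tau$ be the result of applying $\varphi_\tau$ to each entry of $V$. We first show that, uniformly in $\tau$ and $\Lambda$,
\begin{equation}
\Ex\|V^\tau\|\leq1000\,e^{-0.48\tau^2}+O(d^{-1/6}). \label{tail}
\end{equation}

\textbf{Counting large entries.} Let $\delta d$ be the largest number of entries of modulus above $\tau/\sqrt d$ in any row or column of $V$. By conjugation invariance, the off-diagonal part of each row and column is distributed as $\ell g/\|g\|$, where $0\leq\ell\leq1$ and $g$ is a standard complex Gaussian vector in $\mathbb C^{d-1}$.

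We have $\|g\|^2\geq0.96d$ except with exponentially small probability. On that event, a large entry requires $|g_i|^2>0.96\tau^2$. These latter events are independent, each with probability $e^{-0.96\tau^2}$. Hoeffding's inequality and a union bound over the $2d$ rows and columns give $\Ex\delta\leq e^{-0.96\tau^2}+O(d^{-1/3})$. Therefore
\begin{equation}
\Ex\sqrt\delta\leq e^{-0.48\tau^2}+O(d^{-1/6}). \label{count}
\end{equation}

\textbf{Linearization.} We adapt the Maurey--Pisier argument \cite{Pisier} to the unitary group. By continuity in $\tau$, we may exclude the countably many $\tau$ for which some entry of $V$ has modulus exactly $\tau/\sqrt d$ with positive probability.

Let $\mathcal D_V$ be the entrywise real derivative of $\varphi_\tau$ at $V$. It acts on each entry as a real-linear contraction, and it vanishes at entries of modulus below $\tau/\sqrt d$. Define the real seminorm
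\begin{equation}
\nu_V(M)\equiv\|\mathcal D_V(i[M,V])\|,
\end{equation}
which is unchanged when a multiple of $I$ is added to $M$.

Write an independent Haar unitary as $e^{i\Theta}$ using the principal logarithm, so that $\|\Theta\|\leq\pi$. Let $V_u\equiv e^{iu\Theta}Ve^{-iu\Theta}$. Then $V_1$ is an independent copy of $V_0=V$, and $(V_u,\Theta)$ has the law of $(V,\Theta)$ for each $u$. Jensen's inequality and integration over $0\leq u\leq1$ give
\begin{equation}
\Ex\|V^\tau-\Ex V^\tau\|\leq\Ex\|V_1^\tau-V_0^\tau\|\leq\Ex\,\nu_V(\Theta). \label{lin}
\end{equation}
Invariance under diagonal unitaries shows that $\Ex V^\tau$ is diagonal. Since $\Ex|V_{xx}|^2=(1-|a|^2)/(d+1)$, we have $\|\Ex V^\tau\|\leq d^{-1/2}$.

\textbf{Gaussian comparison.} Fix $V$ and write $\nu=\nu_V$. Let $G$ and $G'$ be independent matrices of independent circular complex Gaussians of variance $1/d$. We use the standard facts $\Ex\|G\|\leq2\sqrt2$, $\Ex|G|^2=I$, and $\Ex\Tr|G|^4=2d$. By H\"older's inequality, the last two imply $\Ex\Tr|G|\geq d/\sqrt2$.

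Unitary invariance gives $\Ex\,|G|M|G|=\alpha M+\beta(\Tr M)I$ for all $M$. Setting $M=I$ gives $\alpha+\beta d=1$. Taking the trace of this linear map gives $\alpha d^2+\beta d=\Ex(\Tr|G|)^2\geq d^2/2$. Hence $\alpha\geq1/3$ for $d\geq2$.

In the polar decomposition $G=O|G|$, the factor $O$ is Haar distributed and independent of $|G|$. For any fixed Hermitian $\Theta_0$ with $\|\Theta_0\|\leq\pi$, two applications of Jensen's inequality yield
\begin{align}
\tfrac13\,\Ex\,\nu(O\Theta_0O^\dagger)\leq\Ex\,\nu(G\Theta_0G^\dagger)
&\leq\Ex\,\nu(G\Theta_0G^\dagger-G'\Theta_0G'^\dagger)\nonumber\\
&=\Ex\,\nu(G\Theta_0G'^\dagger+G'\Theta_0G^\dagger).
\end{align}
The second inequality uses that $\Ex\,G'\Theta_0G'^\dagger$ is a multiple of $I$. The equality follows by replacing $(G,G')$ with $(G+G',G-G')/\sqrt2$.

Every contraction is a convex combination of unitaries. Multiplying $G$ on either side by a fixed matrix $M$ therefore increases the expectation of any real seminorm by at most a factor $\|M\|$. We apply this to $\Theta_0G'^\dagger$ and then to $iV$. Since the law of $\Theta$ is conjugation invariant,
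\begin{equation}
\Ex\,\nu(\Theta)\leq3\cdot2\pi\cdot2\sqrt2\;\Ex\,\nu(G)\leq48\sqrt2\,\pi\,\Ex\|\mathcal D_V(G)\|. \label{comp}
\end{equation}

We now use the theorem of Bandeira and van Handel \cite[Theorem~3.1, with $\varepsilon=1/2$]{BvH}. Consider a real $d\times d$ matrix of independent centered Gaussians, with all variances at most $b_*^2$ and all row and column sums of variances at most $b^2$. Its expected norm is at most $3b+O(b_*\sqrt{\log d})$. The real and imaginary parts of $\mathcal D_V(G)$ each qualify, with $b^2=\delta/2$ and $b_*^2=1/(2d)$. Hence
\begin{equation}
\Ex\|\mathcal D_V(G)\|\leq3\sqrt{2\delta}+O\big(\sqrt{(\log d)/d}\big).
\end{equation}
Average over $V$ and combine this with \eqref{count}, \eqref{lin}, and \eqref{comp}. Since $288\pi<1000$, this proves \eqref{tail}.

\textbf{The decomposition.} Let $k=\lceil\log d\rceil$ and $\tau_j=5\cdot2^j$, so that $V^{\tau_k}=0$. Decompose $I=S+W_0+\cdots+W_k$ by setting
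\begin{equation}
US=aI,\qquad UW_0=V-V^{\tau_0},\qquad UW_j=V^{\tau_{j-1}}-V^{\tau_j}\quad(1\leq j\leq k).
\end{equation}
The norm $\mu(W)$ is the largest modulus of an entry of $UW$. Thus $\mu(W_0)\leq5/\sqrt d$ and $\mu(W_j)\leq5\cdot2^{j-1}/\sqrt d$. With $r_j=2^{-7j}$,
\begin{equation}
\mu(W_0)+3\sum_{j=1}^kr_j\mu(W_j)\leq\frac{43}{42}\cdot\frac5{\sqrt d}\leq\sqrt{\frac{27}d}\equiv\gamma .
\end{equation}

Let $\Sigma\equiv\sum_{j=1}^kj\|W_j\|$. By \eqref{tail},
\begin{equation}
\Ex\Sigma\leq1000\sum_{j\geq0}(2j+1)e^{-12\cdot4^j}+o(1)\leq0.0062+o(1).
\end{equation}
As a function of $Y$, the quantity $\Sigma$ is $O(k^2)$-Lipschitz in the Hilbert--Schmidt norm. An $L$-Lipschitz function of a Haar unitary exceeds its mean by $u$ with probability at most $e^{-b_0du^2/L^2}$, where $b_0>0$ is universal \cite{Meckes}. Hence $\Sigma\leq0.007$ with probability tending to one, uniformly in $\Lambda$.

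On this event, apply \eqref{multi} with $s=1-\eta$. Its last term is $-28\Sigma\geq-0.196$. If $\eta\geq d^{-1/4}$, its third term is $O(d^{-1/4})$. For large $d$ we obtain
\begin{equation}
q_*\geq\eta\log\frac d{27}-2h(\eta)-\frac15. \label{final}
\end{equation}
If $\eta<d^{-1/4}$, the right side is negative for large $d$, so \eqref{final} follows from $q_*\geq0$. Since $\eta\log27+2h(\eta)\leq2\log(1+\sqrt{27})<5.3$, this proves \eqref{random}.

Finally, a Haar unitary has the form $Y\Lambda Y^\dagger$, with $Y$ Haar distributed and independent of $\Lambda$. Because $\Ex|\Tr U|^2=1$, we have $\eta\geq1-d^{-1/2}$ with probability at least $1-1/d$. As $\log27+\frac15<5$, inequalities \eqref{final} and \eqref{main2} give \eqref{haar}.

\begin{thebibliography}{99}
\bibitem{MU} H.~Maassen and J.~B.~M.~Uffink, Phys. Rev. Lett. \textbf{60}, 1103 (1988).
\bibitem{BCCRR} M.~Berta, M.~Christandl, R.~Colbeck, J.~M.~Renes, and R.~Renner, Nat. Phys. \textbf{6}, 659 (2010).
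\bibitem{BWW} M.~Berta, S.~Wehner, and M.~M.~Wilde, \textit{Entropic uncertainty and measurement reversibility}, arXiv:1511.00267.
\bibitem{Junge} M.~Junge, R.~Renner, D.~Sutter, M.~M.~Wilde, and A.~Winter, Ann. Henri Poincar\'e \textbf{19}, 2955 (2018).
\bibitem{SBT} D.~Sutter, M.~Berta, and M.~Tomamichel, Commun. Math. Phys. \textbf{352}, 37 (2017).
\bibitem{BFT} M.~Berta, O.~Fawzi, and M.~Tomamichel, Lett. Math. Phys. \textbf{107}, 2239 (2017).
\bibitem{Yang} T.-H.~Yang, \textit{Quantum data processing equality}, arXiv:2609.33815.
\bibitem{RAW} R.~Rubboli, A.~Arqand, and M.~M.~Wilde, \textit{Log-Euclidean R\'enyi conditional mutual information}, arXiv:2609.34699.
\bibitem{CP} P.~J.~Coles and M.~Piani, Phys. Rev. A \textbf{89}, 022112 (2014).
\bibitem{Xiao} Y.~Xiao, N.~Jing, S.-M.~Fei, and X.~Li-Jost, \textit{Improved uncertainty relation in the presence of quantum memory}, arXiv:1604.04944.
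\bibitem{RPZ} \L.~Rudnicki, Z.~Pucha\l a, and K.~\.Zyczkowski, \textit{Strong majorization entropic uncertainty relations}, arXiv:1402.0129.
\bibitem{RM} A.~Riccardi and L.~Maccone, \textit{Tight entropic uncertainty relations}, arXiv:2605.01832.
\bibitem{ALPZ} R.~Adamczak, R.~Lata\l a, Z.~Pucha\l a, and K.~\.Zyczkowski, \textit{Asymptotic entropic uncertainty relations}, arXiv:1412.7065.
\bibitem{Haar} \textit{Sharp entropy uncertainty for Haar bases}, arXiv:2612.47349.
\bibitem{Winter} A.~Winter, Commun. Math. Phys. \textbf{347}, 291 (2016).
\bibitem{CCYZ} P.~J.~Coles, R.~Colbeck, L.~Yu, and M.~Zwolak, Phys. Rev. Lett. \textbf{108}, 210405 (2012).
\bibitem{Wilde} M.~M.~Wilde, Proc. R. Soc. A \textbf{471}, 20150338 (2015).
\bibitem{Stein} E.~M.~Stein, Trans. Amer. Math. Soc. \textbf{83}, 482 (1956).
\bibitem{AN} N.~Anantharaman and S.~Nonnenmacher, Ann. Inst. Fourier \textbf{57}, 2465 (2007).
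\bibitem{Hirschman} I.~I.~Hirschman, J. Analyse Math. \textbf{2}, 209 (1952).
\bibitem{Pisier} G.~Pisier, \textit{Probabilistic methods in the geometry of Banach spaces}, in Lecture Notes in Mathematics \textbf{1206} (Springer, 1986).
\bibitem{BvH} A.~S.~Bandeira and R.~van Handel, Ann. Probab. \textbf{44}, 2479 (2016).
\bibitem{Meckes} E.~S.~Meckes and M.~W.~Meckes, Electron. Commun. Probab. \textbf{18}, no.~78 (2013).
\end{thebibliography}

\end{document}
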